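\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\sigma}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Proj}{\mathbb{P}_k^1}
\newcommand{\Diffs}{\HH^0(C,\Omega_C^1)}
\newcommand{\DiffsU}{\HH^0(U,\Omega_C^1)}

\begin{document}

\title[A short proof of Elkin's bound]
{A short proof of Elkin's bound on the rank of the Cartier operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove Elkin's bounds on the $a$-number of a Kummer cover of the projective line
using only the orders of differential forms, modulo $p$, at one unramified point.
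\end{abstract}

\maketitle

%=========================================================================
\section{Introduction}\label{sec:intro}
%=========================================================================
We work over an algebraically closed field $k$ of characteristic $p>0$.
The \emph{$a$-number} of a smooth connected projective curve $C$ of genus $g_C$ is
$$
a_C := \dim_k \Hom(\alpha_p, J(C)[p]).
$$
It equals the dimension of the kernel of the Cartier operator $\cC$ on $\Diffs$
(see \cite{Oda} and \cite[5.2.8]{LO}), so $g_C-a_C$ is the rank of $\cC$.

This rank cannot be small when the genus is large. Ekedahl \cite{Ekedahl} bounded
the genus of curves with $\cC=0$, and Re \cite{Re} extended his bounds to every rank.
For a hyperelliptic curve, Re's inequality is $g_C<p(g_C-a_C)+(p+1)/2$.
Elkin \cite{Elkin} treated all Kummer covers of $\Proj$ and gained a factor of about
two in the hyperelliptic case. Related bounds were obtained from the matrices of
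Frobenius and of $\cC$ by Johnston \cite{Johnston} and Frei \cite{Frei}.

To state Elkin's theorem, let $\pi\colon C\to\Proj$ be a cyclic cover whose degree $n$
is prime to $p$. It has an equation $y^n=\prod_{j=1}^r(x-\alpha_j)^{n_j}$ with
$0<n_j<n$, where we choose the coordinate $x$ so that $\infty$ is not a branch point.
One calls $(n;n_1,\ldots,n_r)$ the \emph{type} of the cover.
Let $\zeta\in k$ have multiplicative order $n$, and let $\delta$ be the automorphism
$(x,y)\mapsto(x,\zeta^{-1}y)$. For $0\le i<n$, put
$$
\cD_i:=\{\omega\in\Diffs \mid \delta^*\omega=\zeta^i\omega\},
\qquad d_i:=\dim\cD_i .
$$
Regular invariant forms descend to regular forms on $\Proj$, so $\cD_0=0$.
For $i>0$ one has $d_i=\sum_j\langle in_j/n\rangle-1$, with $\langle\cdot\rangle$ the
fractional part, but we will not need this formula.
Let $\s$ be the permutation of $\{0,\ldots,n-1\}$ given by $p\s(i)\equiv i\pmod n$.

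\begin{thm}[{Elkin \cite[Theorem 1.1]{Elkin}}]\label{thm:main}
Every Kummer cover $\pi\colon C\to\Proj$ as above satisfies
$$
\sum_{i=1}^{n-1}\min\left(2\lfloor d_i/p\rfloor,\, d_{\s(i)}\right)
\le g_C-a_C \le
\sum_{i=1}^{n-1}\min\left(d_i,\, d_{\s(i)}\right).
$$
\end{thm}

The purpose of this note is to give a simpler proof. The argument in \cite{Elkin}
builds bases of the $\cD_i$ from the branch data, expresses $\cC$ through auxiliary
polynomials, determines their degrees and common zeros, and then estimates the span of
their multiples by an induction on greatest common divisors. We need none of these steps.
Instead we ask which residues modulo $p$ occur as orders of forms in
$\cD_i\cap\ker\cC$ at a point over $\infty$. The residue $-1$ never occurs.
If a second residue is missing, then $\cC$ has rank at least $2\lfloor d_i/p\rfloor$
on $\cD_i$. If not, then $\cC$ maps $\cD_i$ onto $\cD_{\s(i)}$.
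These two cases are the two terms of the minimum.

The reduction to eigenspaces and the upper bound are as in \cite{Elkin}; compare
\cite{Bouw} for the $p$-rank. Forms of order $-1$ modulo $p$ are a classical tool for
bounding the rank of $\cC$ from below \cite{SV, Re, Zhou}. The principle that exact forms
govern the surjectivity of $\cC$ goes back to Tango \cite{Tango}, and it is applied to
Artin--Schreier covers in \cite{BC}. What we add is the dichotomy just described.

The method has two by-products, which play no part in the proof of
Theorem \ref{thm:main}. The first is the formula established in
\cite[proof of Corollary 1.4]{Elkin}.

\begin{cor}\label{cor:two}
If $p=2$, then $g_C-a_C=\sum_{i=1}^{n-1}\min(d_i,d_{\s(i)})$.
\end{cor}

The second replaces the constant $2$ by $(p+1)/2$ for hyperelliptic curves.
It uses in addition Raynaud's pairing on exact forms \cite[\S4]{Raynaud}.

\begin{cor}\label{cor:hyp}
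If $p>2$ and $C$ is hyperelliptic, then
$g_C-a_C\ge \frac{p+1}{2}\lfloor g_C/p\rfloor$.
\end{cor}

Sections \ref{sec:regular} and \ref{sec:cartier} record standard facts about
differential forms and about $\cC$. The theorem and its corollaries are proved in
Section \ref{sec:rank}.

%=========================================================================
\section{Regular differential forms}\label{sec:regular}
%=========================================================================
Fix a point $P\in C$ over $\infty$. The \emph{order} $\ord\omega$ of a rational form
will mean its order at $P$, with $\ord 0=\infty$. Since $\pi$ is unramified at $P$,
multiplication by $x$ lowers the order by exactly one.

Let $U$ be the affine curve $C\setminus\pi^{-1}(\infty)$, and let $\cM_i$ be the
$\zeta^i$-eigenspace of $\delta^*$ on $\DiffsU$. Then $x\cM_i\subset\cM_i$, and
$\DiffsU=\bigoplus_{i=0}^{n-1}\cM_i$ because $p\nmid n$.
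The powers of $\delta$ permute the points over $\infty$ transitively, so an eigenform
that is regular at $P$ is regular at all of them. Hence
\begin{equation}\label{eqn:regular}
\cD_i=\{\omega\in\cM_i \mid \ord\omega\ge0\}.
\end{equation}

\begin{lemma}\label{lem:orders}
For each $0\le j<d_i$, the space $\cD_i$ contains a form $\omega_j$ of order $j$.
\end{lemma}
\begin{proof}
Vanishing at $P$ to order at least $j$ imposes $j<d_i$ linear conditions, so some nonzero
$\omega\in\cD_i$ has order $e\ge j$. By \eqref{eqn:regular} we may take
$\omega_j=x^{e-j}\omega$.
\end{proof}

%=========================================================================
\section{Cartier operator}\label{sec:cartier}
%=========================================================================
If $t\in k(C)$ and $dt\ne0$, then every rational form has a unique expression
$\omega=(h_0^p+h_1^pt+\cdots+h_{p-1}^pt^{p-1})\,dt$ with $h_j\in k(C)$, and
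$\cC(\omega):=h_{p-1}\,dt$ does not depend on $t$ \cite{Cartier}.
Thus $\cC$ is additive, commutes with $\delta^*$, and satisfies
\begin{equation}\label{eqn:rules}
\cC(h^p\omega)=h\,\cC(\omega),\qquad \cC(z^{p-1}dz)=dz
\qquad (h,z\in k(C)).
\end{equation}
As $k$ is perfect, the rank--nullity theorem applies to $\cC$ as to a linear map.
When $t$ is a uniformizer at a point of $C$, the definition reads
$$
\cC\Bigl(\sum_j c_jt^j\,dt\Bigr)=\sum_j c_{pj+p-1}^{1/p}\,t^j\,dt .
$$
So $\cC$ preserves regularity at each point, and for every $j\in\Z$,
\begin{equation}\label{eqn:order}
\ord\omega=pj+p-1\quad\Longrightarrow\quad\ord\cC(\omega)=j .
\end{equation}
In particular, a form of order $\equiv-1\pmod p$ is not killed by $\cC$, and if it has
a pole at $P$, then so does its image.

\begin{lemma}\label{lem:affine}
We have $\cC(\cM_i)=\cM_{\s(i)}$ and $\cC(\cD_i)\subset\cD_{\s(i)}$.
\end{lemma}
\begin{proof}
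For $\omega\in\cM_i$ we have
$\delta^*\cC(\omega)=\cC(\zeta^{p\s(i)}\omega)=\zeta^{\s(i)}\cC(\omega)$.
So $\cC$ maps $\cM_i$ into $\cM_{\s(i)}$ and $\cD_i$ into $\cD_{\s(i)}$.
Since $U$ is affine, every element of $\DiffsU$ is a sum of forms
$h\,dz=\cC(h^pz^{p-1}dz)$ with $h$ and $z$ regular on $U$.
Therefore $\cC$ maps $\bigoplus_i\cM_i$ onto itself. As $\s$ is a permutation, each map
$\cM_i\to\cM_{\s(i)}$ is onto.
\end{proof}

%=========================================================================
\section{Rank of the Cartier operator}\label{sec:rank}
%=========================================================================
Let $S_i\subset\Z/p\Z$ be the set of residues that do \emph{not} occur as the order of
a nonzero form in $\cD_i\cap\ker\cC$. By \eqref{eqn:order}, $-1\in S_i$.

\begin{lemma}\label{lem:rank}\leavevmode
\begin{enumerate}
\item[(a)] $\dim\cC(\cD_i)\ge |S_i|\cdot\lfloor d_i/p\rfloor$.
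\item[(b)] If $S_i=\{-1\}$, then $\cC(\cD_i)=\cD_{\s(i)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take the forms $\omega_j$ of Lemma \ref{lem:orders} with $j\bmod p\in S_i$.
Their orders are distinct, so they span a space of dimension at least
$|S_i|\cdot\lfloor d_i/p\rfloor$, and the order of each nonzero element of this space
has residue in $S_i$. By the definition of $S_i$, the operator $\cC$ is injective on it.

(b) Let $\eta\in\cD_{\s(i)}$. By Lemma \ref{lem:affine}, $\eta=\cC(\omega)$ for some
$\omega\in\cM_i$. Suppose that $e:=\ord\omega$ is negative. Since $\eta$ has no pole,
\eqref{eqn:order} shows that $e\not\equiv-1\pmod p$. By hypothesis, some
$\kappa\in\cD_i\cap\ker\cC$ then has order $e+pm$ with $m\in\Z$, and $m>0$ because
$\kappa$ is regular. The form $x^{pm}\kappa$ lies in $\cM_i$, has order $e$, and is
killed by $\cC$, by \eqref{eqn:rules}. So for a suitable $c\in k$, the form
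$$
\omega-c\,x^{pm}\kappa\in\cM_i
$$
is a preimage of $\eta$ of order greater than $e$. After at most $|e|$ such steps we
reach a preimage of nonnegative order, which lies in $\cD_i$ by \eqref{eqn:regular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Either $|S_i|\ge2$ or $S_i=\{-1\}$. Hence Lemma \ref{lem:rank} gives the first of the
inequalities
$$
\min\left(2\lfloor d_i/p\rfloor,\,d_{\s(i)}\right)
\le\dim\cC(\cD_i)\le\min\left(d_i,\,d_{\s(i)}\right).
$$
The second holds because $\cC$ maps $\cD_i$ into $\cD_{\s(i)}$.
Now $\Diffs=\bigoplus_{i=1}^{n-1}\cD_i$, and the images $\cC(\cD_i)$ lie in distinct
summands. So $g_C-a_C=\sum_{i=1}^{n-1}\dim\cC(\cD_i)$, and summing the inequalities
proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
For $p=2$, either $S_i=\Z/2\Z$ and $\cC\colon\cD_i\to\cD_{\s(i)}$ is injective, or
$S_i=\{-1\}$ and it is surjective. In both cases its rank is $\min(d_i,d_{\s(i)})$.
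\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
Here $n=2$ and $d_1=g_C$. Let $\kappa,\kappa'\in\cD_1\cap\ker\cC$ be nonzero forms of
orders $e$ and $e'$. A rational form killed by $\cC$ is exact, as one sees from the
definition, so $\kappa=dz$ with $z\in k(C)$. Replacing $z$ by $(z-\delta^*z)/2$, we may
assume that $\delta^*z=-z$. Then $\theta:=\cC(z\kappa')$ is invariant under $\delta^*$.

Let $Q\in C$. In the Laurent expansion of $z$ at $Q$, the finitely many nonzero terms
of degree at most $\ord_Q\kappa$ have exponents divisible by $p$. Their sum is therefore
$h^p$ for some $h\in k(C)$, and $\ord_Q(z-h^p)=\ord_Q\kappa+1$.
Since $\cC(h^p\kappa')=0$,
$$
\theta=\cC\bigl((z-h^p)\kappa'\bigr),
$$
which is regular at $Q$. As $Q$ is arbitrary, $\theta\in\cD_0=0$.
For $Q=P$, this says that $\cC$ kills a form of order $e+e'+1$.
Hence $e+e'\not\equiv-2\pmod p$, by \eqref{eqn:order}.

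The residues other than $-1$ fall into $(p-1)/2$ pairs $\{s,-2-s\}$, and we have shown
that $S_1$ meets every pair. So $|S_1|\ge(p+1)/2$, and Lemma \ref{lem:rank}(a) applies.
\end{proof}

%=========================================================================
\end{document}
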